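\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\hodge}{{\ast_g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}

\title[Media with a double light cone: an elementary proof]
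{An elementary proof of the characterisation of non-dissipative media
with a double light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear, non-dissipative electromagnetic medium on a $4$-manifold
determines a quartic \emph{Fresnel surface} in each cotangent space.
M.~Dahl gave a tensorial characterisation, and a representation formula,
for the media whose Fresnel surface consists of two different Lorentz
light cones. His proof examines seven normal forms and depends on
computer algebra. We give a short, self-contained proof that uses neither
normal forms nor computer algebra. The main observation is that a single
light cone inside the Fresnel surface forces a certain polynomial in one
variable to be a perfect square, provided the surface contains no plane.
Its square root is the bivector in the representation formula. The same
argument yields the theorem of Favaro and Bergamin on non-birefringent
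media.
\end{abstract}

\maketitle

\section{Introduction}

In pre-metric electrodynamics, a linear medium on a $4$-manifold $N$ is a
tensor $\kappa$ that sends the field $2$-form to the excitation $2$-form
\cite{HO}. We consider \emph{skewon-free} tensors, which describe media
without dissipation. The wave covectors that such a medium admits at a
point form a quartic cone, called the \emph{Fresnel surface}
\cite{OFR,HO}. One would like to read off the algebraic form of $\kappa$
from the shape of this surface.

The simplest shape is one Lorentz light cone. Settling a conjecture of
Y.~Obukhov and F.~Hehl \cite{OH}, A.~Favaro and L.~Bergamin \cite{FB}
showed that $\kappa$ is then a linear combination of a Hodge star operator
and the identity. The next shape is a union of two different light cones,
as in a uniaxial crystal. M.~Dahl listed the coordinate forms of the
invertible media with this property in \cite{DahlList}. In \cite{Dahl} he
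proved that the property is equivalent to a quadratic equation for
$\kappa$ (with a non-degeneracy condition), and also to a formula
expressing $\kappa$ as a Hodge star operator plus a term of rank one plus
a multiple of the identity. This is Theorem \ref{thm:main} below.

The proof in \cite{Dahl} is the only earlier one that we know of. It rests
on the normal form theorem of F.~Schuller, C.~Witte and M.~Wohlfarth
\cite{SWW}, on the list in \cite{DahlList}, and on Gr\"obner basis
eliminations in each of seven classes of normal forms. The purpose of this
paper is to replace all of these by two direct arguments. In Theorem
\ref{thm:onecone} we pass from a light cone to the representation formula
by taking the square root of a polynomial of degree at most four. In
Proposition \ref{prop:square} we pass from the quadratic equation to the
representation formula by a computation in a two-dimensional invariant
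subspace. The assumption in \cite{Dahl} that $\kappa$ is invertible is not
needed.

Several ingredients are known. The representation formula belongs to the
generalised $Q$-media of I.~Lindell and H.~Wall\'en, for which the
factorisation of the Fresnel polynomial is known \cite{LW,LBF}. The
quadratic equation, and the idea of completing the square in it, are due
to Lindell, Bergamin and Favaro \cite{LBF}. Lemma \ref{lem:closure} goes
back to M.~Sch\"onberg \cite{Sch}. Lemma \ref{lem:transverse} adapts the
classical fact that the singular lines of a quadratic line complex touch
its Kummer surface; see \cite{Jessop} and \cite[Section 1.4]{BFIH}. The
complex notation in Theorem \ref{thm:onecone} is the usual spinor
splitting of a curvature tensor \cite{PR}, which has also been used to
describe birefringence in curved spacetime \cite{Shore}. We prove
everything that we use beyond standard algebra, so these references serve
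only as attribution.

\section{Preliminaries}

Fix a point $p$ of a $4$-manifold $N$ and a chart around $p$. We write
$V=T_p^\ast N$, $W=\Lambda^2V$ and
$\omega=dx^0\wedge dx^1\wedge dx^2\wedge dx^3$. A \emph{plane} is a
two-dimensional vector subspace of $V$. A basis $e^0,\ldots,e^3$ of $V$ is
\emph{unimodular} if its wedge product is $\omega$. All components below
refer to unimodular bases, and under changes of such bases, twisted
tensors and densities transform like ordinary tensors. Repeated indices
are summed, and $\varepsilon$ is the permutation symbol.

\subsection{Medium tensors at a point}
The formula $u\wedge v=\ip uv\,\omega$ defines a non-degenerate symmetric
bilinear form on $W$. A non-zero $u\in W$ is \emph{simple} if
$u=\xi\wedge\alpha$ for some $\xi,\alpha\in V$, and then
$\operatorname{span}\{\xi,\alpha\}$ is the \emph{plane of} $u$. Recall
that $u\ne0$ is simple if and only if $\ip uu=0$, and that two simple
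forms are orthogonal if and only if their planes have a line in common.

A \emph{medium tensor} is a twisted $\binom22$-tensor $\kappa$ that is
antisymmetric in each index pair. At $p$ it is the linear map $W\to W$
given by $(\kappa u)_{rs}=\frac12\kappa^{ij}_{rs}u_{ij}$, and
$\trace\kappa$ and $\det\kappa$ refer to this map. It is
\emph{skewon-free} at $p$ if it is self-adjoint for $\ip\cdot\cdot$. In
that case $\kappa$ is determined at $p$ by the symmetric form
\[
 q(u,v)=\ip u{\kappa v},\qquad q(u)=q(u,u).
\]

For $a,b\in W$, let $a\otimes b$ be the map $u\mapsto\ip bu\,a$. Its
adjoint is $b\otimes a$ and its trace is $\ip ab$. For bivectors $A,B$ and
a scalar density $\rho$ of weight $1$, the notation of \cite{Dahl} is
$(\rho\,\overline A\otimes B)^{ij}_{rs}=\rho\,\varepsilon_{rskl}A^{kl}B^{ij}$.
If $a_{rs}=\frac12\varepsilon_{rskl}A^{kl}$ and
$b_{rs}=\frac12\varepsilon_{rskl}B^{kl}$, then
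$\ip bu=\frac12B^{ij}u_{ij}$, and so
\begin{equation}\label{eq:dictionary}
 \rho\,\overline A\otimes B=2\rho\;a\otimes b .
\end{equation}

\subsection{Lorentz metrics}
A \emph{Lorentz metric} $g$ is a symmetric $\binom02$-tensor with
signature $(-+++)$ or $(+---)$; equivalently, $\det(g_{ij})<0$. For
covectors we write $g(\xi,\eta)=g^{ij}\xi_i\eta_j$. The \emph{light cone}
and the \emph{Hodge star operator} of $g$ are
\begin{equation}\label{eq:hodge}
 N_p(g)=\{\xi\in V:g(\xi,\xi)=0\},\qquad
 (\hodge)^{ij}_{rs}=\sqrt{|\det g|}\,g^{ik}g^{jl}\varepsilon_{klrs}.
\end{equation}
Both are unchanged when $g$ is multiplied by a non-zero constant. After
such a rescaling there is a unimodular basis in which
$g=\diag(-1,1,1,1)$. We call this basis \emph{adapted} to $g$.

In an adapted basis we identify $\operatorname{span}\{e^1,e^2,e^3\}$ with
$\R^3$. With $e^{ij}=e^i\wedge e^j$, we write $u=(\bE,\bB)$ for
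\[
 u=E_1e^{01}+E_2e^{02}+E_3e^{03}+B_1e^{23}+B_2e^{31}+B_3e^{12}.
\]
Then $\hodge(\bE,\bB)=(\bB,-\bE)$. Thus $\hodge$ is self-adjoint, its
square is $-\Id$, and
\begin{equation}\label{eq:EB}
 \ip uu=2\,\bE\cdot\bB,\qquad
 \ip u{\hodge u}=|\bB|^2-|\bE|^2,\qquad
 (e^0+\bn)\wedge\bE=(\bE,\bn\times\bE).
\end{equation}

\subsection{The Fresnel surface}
The \emph{Fresnel polynomial} of $\kappa$ is the quartic form
\begin{equation}\label{eq:TR}
 \cG(\xi)=\frac1{48}\,
 \kappa^{a_1a_2}_{b_1b_2}\kappa^{a_3i}_{b_3b_4}\kappa^{a_4j}_{b_5b_6}\,
 \varepsilon^{b_1b_2b_5k}\varepsilon^{b_3b_4b_6l}
 \varepsilon_{a_1a_2a_3a_4}\,\xi_i\xi_j\xi_k\xi_l ,
\end{equation}
and the \emph{Fresnel surface} is $F_p(\kappa)=\{\xi\in V:\cG(\xi)=0\}$.

\begin{definition}
The Fresnel surface is a \emph{double light cone} at $p$ if
$F_p(\kappa)=N_p(g_+)\cup N_p(g_-)$ for Lorentz metrics $g_\pm$ with
$N_p(g_+)\neq N_p(g_-)$.
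\end{definition}

We will use $\cG$ only through its well-known expression as a determinant
\cite{OFR,HO}.

\begin{lemma}\label{lem:det}
Suppose $\kappa$ is skewon-free at $p$ and $\xi,e^1,e^2,e^3$ is a
unimodular basis. Then
\[
 \cG(\xi)=\det M,\qquad M^{jk}=q(\xi\wedge e^j,\xi\wedge e^k),\quad
 j,k=1,2,3.
\]
Hence a non-zero $\xi$ lies in $F_p(\kappa)$ if and only if $q$ is
degenerate on the three-dimensional space $\xi\wedge V$.
\end{lemma}

\begin{proof}
Evaluate \eqref{eq:TR} in this basis, with $e^0=\xi$. Only $i=j=k=l=0$
contributes. In a non-zero term, one of $a_1,a_2$ is $0$ and the other
$a$- and $b$-indices lie in $\{1,2,3\}$. For indices in $\{1,2,3\}$ we
have $\kappa^{0a}_{bc}\varepsilon^{bcd}=2M^{ad}$ and
$\kappa^{0a}_{bc}=M^{ad}\varepsilon_{bcd}$. Therefore
\[
 \cG(\xi)=\frac2{48}\,\varepsilon_{aa_3a_4}\,(2M^{ab_5})\,(2M^{a_3b_6})\,
 M^{a_4d}\varepsilon_{b_5b_6d}=\det M. \qedhere
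\]
\end{proof}

\begin{lemma}\label{lem:plane}
Suppose $\kappa$ is skewon-free at $p$.
\begin{enumerate}
\item If $F_p(\kappa)$ is the union of one or two light cones, then it
contains no plane.
\item If $F_p(\kappa)$ contains no plane, then $\kappa$ has no simple
eigenvector.
\end{enumerate}
\end{lemma}

\begin{proof}
If a product of two quadratic forms vanishes on a plane, then so does one
of the factors. But a light cone contains no plane, because every plane
meets a spacelike hyperplane in at least a line. This proves (i).

For (ii), let $u$ be a simple eigenvector and let $\xi\ne0$ lie in the
plane of $u$. Then $u\in\xi\wedge V$ and $\xi\wedge\kappa u=0$. So $u$ is
in the kernel of $q$ on $\xi\wedge V$, and $\xi\in F_p(\kappa)$. Thus
$F_p(\kappa)$ contains the plane of $u$.
\end{proof}

\section{Results for skewon-free media}

\subsection{The closure condition}
The following lemma is classical \cite{Sch,OH,HO}.

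\begin{lemma}\label{lem:closure}
If $J\colon W\to W$ is self-adjoint and $J^2=-\Id$, then $J=\pm\hodge$ for
a Lorentz metric $g$.
\end{lemma}

\begin{proof}
Regard $W$ as a complex vector space in which $i$ acts as $J$. The form
$\ip u{Jv}+i\ip uv$ is complex bilinear, symmetric and non-degenerate, so
it has an orthonormal basis $u_1,u_2,u_3$. With $v_j=Ju_j$, we get a real
basis of simple forms such that
\[
 \ip{u_j}{u_k}=\ip{v_j}{v_k}=0,\qquad \ip{u_j}{v_k}=\delta_{jk}.
\]
The planes $X$ of $v_1$ and $Y$ of $u_1$ are complementary, and the planes
of $v_2$ and $u_2$ each meet both of them. So $v_2=e^0\wedge e^2$ and
$u_2=e^3\wedge e^1$ for some $e^0,e^1\in X$ and $e^2,e^3\in Y$. Since
$v_2\wedge u_2=\omega$, these covectors form a unimodular basis, and
$v_1,u_1$ are multiples of $e^{01},e^{23}$. By orthogonality, $u_3$ and
$v_3$ lie in the span of $e^{03}$ and $e^{12}$. Being simple, they are
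multiples of these two forms, in some order. Consequently
\[
 Je^{23}=c_1e^{01},\qquad Je^{31}=c_2e^{02},\qquad Je^{12}=c_3e^{03}
\]
for non-zero real numbers $c_j$. The metric
$(g_{ij})=\diag(-c_1c_2c_3,c_1,c_2,c_3)$ has negative determinant. By
\eqref{eq:hodge}, $\operatorname{sgn}(c_1c_2c_3)\,\hodge$ agrees with $J$
on $e^{23},e^{31},e^{12}$. As both maps square to $-\Id$, they also agree
on $e^{01},e^{02},e^{03}$.
\end{proof}

\subsection{Generalised $Q$-media}
For a Lorentz metric $g$, a form $a\in W$, a sign $\sigma=\pm1$ and
$C_1,C_2\in\R$, consider the medium
\begin{equation}\label{eq:model}
 \kappa=C_1\hodge+\sigma\,a\otimes a+C_2\Id
\end{equation}
and the number
\[
 \Delta=C_1^2-\sigma C_1\ip a{\hodge a}-\tfrac14\ip aa^2 .
\]
The next proposition is a version of \cite[Proposition 3.6]{Dahl}, proved
here by hand.

\begin{proposition}\label{prop:model}
Suppose $\kappa$ is given by \eqref{eq:model}.
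\begin{enumerate}
\item If $C_1\Delta=0$, then $F_p(\kappa)$ contains a plane.
\item If $C_1\Delta\ne0$, then $F_p(\kappa)=N_p(g)\cup N_p(h)$ for a
Lorentz metric $h$, and the two cones coincide if and only if $a=0$.
\item If $C_1\neq0$, then
$\det\kappa=(C_1^2+C_2^2)^2\big(\Delta+(C_2+\tfrac12\sigma\ip aa)^2\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In an adapted basis, write $a=(\bP,\bQ)$. Let $\xi=e^0+\bn$ with
$\bn\in\R^3$, and put $\gamma=g(\xi,\xi)=|\bn|^2-1$ and
$\bw=\bQ+\bP\times\bn$. By \eqref{eq:EB},
\[
 q(\xi\wedge\bE)=C_1\big(|\bn\times\bE|^2-|\bE|^2\big)
 +\sigma(\bw\cdot\bE)^2 ,
\]
so the matrix in Lemma \ref{lem:det} is
$M=C_1(\gamma I-\bn\bn\tp)+\sigma\bw\bw\tp$. The matrix
$\gamma I-\bn\bn\tp$ has determinant $-\gamma^2$ and adjugate
$-\gamma(I-\bn\bn\tp)$. The formula
$\det(X+yz\tp)=\det X+z\tp(\operatorname{adj}X)\,y$ now gives
\[
 \cG(\xi)=-C_1^2\,\gamma\,
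 \big(C_1\gamma+\sigma(|\bw|^2-(\bn\cdot\bQ)^2)\big).
\]
Define $L\colon V\to V$ by
$L(\xi_0e^0+\bn)=(\bn\cdot\bQ)\,e^0+\xi_0\bQ+\bP\times\bn$. This map is
skew-adjoint for $g$. By homogeneity and continuity, for all $\xi\in V$,
\begin{gather*}
 \cG(\xi)=-C_1^2\,g(\xi,\xi)\,h(\xi,\xi),\\
 h(\xi,\xi):=C_1g(\xi,\xi)+\sigma g(L\xi,L\xi)
 =g\big(\xi,(C_1\Id-\sigma L^2)\xi\big).
\end{gather*}
The characteristic polynomial of $L$ is the even polynomial
\[
 \chi(x)=x^4+(|\bP|^2-|\bQ|^2)x^2-(\bP\cdot\bQ)^2
 =x^4-\ip a{\hodge a}x^2-\tfrac14\ip aa^2 .
\]
Choose $x\in\C$ with $x^2=\sigma C_1$. Then $\chi(\pm x)=\Delta$ and
$C_1\Id-\sigma L^2=\sigma(x\Id-L)(x\Id+L)$. Hence
$\det(h^{ij})=-\Delta^2$.

(i) If $C_1=0$, then $\cG=0$. If $C_1\ne0$ and $\Delta=0$, then $x$ and
$-x$ are different eigenvalues of $L$. So the real map
$C_1\Id-\sigma L^2$ has a kernel of dimension at least two, and $h$
vanishes on that kernel.

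(ii) Since $\det(h^{ij})<0$, the form $h$ comes from a Lorentz metric. If
$a=0$, the two cones are equal. Conversely, if they are equal, then for
every unit vector $\bn$,
\[
 0=h(e^0+\bn,e^0+\bn)+h(e^0-\bn,e^0-\bn)
 =2\sigma\big(|\bP\times\bn|^2+|\bQ\times\bn|^2\big),
\]
whence $a=0$.

(iii) Let $D=C_1^2+C_2^2$. The map $C_1\hodge+C_2\Id$ has determinant
$D^3$ and inverse $D^{-1}(C_2\Id-C_1\hodge)$. The same formula for a rank
one update gives
\[
 \det\kappa=D^2\big(D+\sigma C_2\ip aa-\sigma C_1\ip a{\hodge a}\big),
\]
which is the stated expression.
\end{proof}

\subsection{Fresnel surfaces that contain a light cone}
For a non-zero $\xi\in N_p(g)$, let $\xi^\perp$ be the $g$-orthogonal
complement of $\xi$. It contains $\xi$, and it is the tangent space of the
cone at $\xi$. The space $\xi\wedge\xi^\perp$ is two-dimensional, and its
elements are the \emph{transverse} waves with covector $\xi$.

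\begin{lemma}\label{lem:transverse}
Suppose $\kappa$ is skewon-free at $p$ and has no simple eigenvector, and
suppose $N_p(g)\subset F_p(\kappa)$ for a Lorentz metric $g$. Then $q$ is
degenerate on $\xi\wedge\xi^\perp$ for every non-zero $\xi\in N_p(g)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:det}, there is a non-zero $u=\xi\wedge\alpha$ in the
kernel of $q$ on $\xi\wedge V$; that is, $\xi\wedge\kappa u=0$. Assume
that $q$ is non-degenerate on $\xi\wedge\xi^\perp$. Then
$\alpha\notin\xi^\perp$, so $V$ has a basis $\xi,e^1,e^2,e^3$ with
$e^1=\alpha$ and $e^2,e^3\in\xi^\perp$.

Given $\eta\in\xi^\perp$, take a smooth curve $\xi(t)$ in $N_p(g)$ with
$\xi(0)=\xi$ and $\dot\xi(0)=\eta$. The matrix
$M^{jk}(t)=q(\xi(t)\wedge e^j,\xi(t)\wedge e^k)$ is singular for all small
$t$. At $t=0$ its first row and column vanish, and the remaining
$2\times2$ block $M'$ is invertible. Differentiating $\det M(t)=0$ at
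$t=0$ gives
\[
 0=\dot M^{11}(0)\det M'=2\,q(\eta\wedge\alpha,u)\det M'.
\]
Thus $\eta\wedge\alpha\wedge\kappa u=0$ for all $\eta\in\xi^\perp$. This
also holds for $\eta=\alpha$, and hence for all $\eta\in V$. So
$\alpha\wedge\kappa u=0$. Together with $\xi\wedge\kappa u=0$, this shows
that $\kappa u$ is a multiple of $\xi\wedge\alpha=u$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:onecone}
Under the assumptions of Lemma \ref{lem:transverse}, $\kappa$ has the form
\eqref{eq:model} with the given metric $g$.
\end{theorem}

\begin{proof}
In an adapted basis, identify $u=(\bE,\bB)\in W$ with $z=\bB+i\bE\in\C^3$.
Then $\hodge$ is multiplication by $i$, and by \eqref{eq:EB},
\begin{equation}\label{eq:zz}
 z\cdot z:=z_1^2+z_2^2+z_3^2=\ip u{\hodge u}+i\ip uu .
\end{equation}
Like every real quadratic form on $\C^3$, $q$ can be written as
\[
 q(z)=\Re S(z)+H(z),
\]
where $S(z)=S^{jk}z_jz_k$ is a complex quadratic form and
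$H(z)=H^{jk}z_j\overline{z_k}$ is a Hermitian form.

\textbf{Step 1.} We show that
\begin{equation}\label{eq:key}
 H(z)^2=|S(z)|^2\qquad\text{whenever } z\cdot z=0 .
\end{equation}
If $z\ne0$ and $z\cdot z=0$, then $\bE$ and $\bB$ are orthogonal and have
the same length. So $\bn=\bE\times\bB/|\bE|^2$ is a unit vector, and
$\xi=e^0+\bn$ lies in $N_p(g)$. Moreover $\bE,\bB\in\xi^\perp$, and
\eqref{eq:EB} gives $u=\xi\wedge\bE$ and $\hodge u=\xi\wedge\bB$. Thus
$\xi\wedge\xi^\perp$ is the complex line $\C z$. On this line,
\[
 q(\zeta z)=\Re\big(\zeta^2S(z)\big)+|\zeta|^2H(z).
\]
As a real quadratic form in $\zeta\in\C$, this has eigenvalues
$H(z)\pm|S(z)|$. By Lemma \ref{lem:transverse} one of them is zero, which
proves \eqref{eq:key}.

\textbf{Step 2.} We take a square root in \eqref{eq:key}. The curve
\[
 z(t)=\big(1-t^2,\;i(1+t^2),\;2t\big),\qquad t\in\C,
\]
satisfies $z(t)\cdot z(t)=0$, and its components form a basis for the
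polynomials of degree at most $2$. Write $S(z(t))=s(t)$ and
$H(z(t))=\phi(t,\bar t\,)$, where $s$ and $\phi$ are polynomials and
$\deg s\le4$. A polynomial in $t$ and $\bar t$ that vanishes on $\C$ has
zero coefficients. So \eqref{eq:key} gives the polynomial identity
\[
 \phi(t,\tau)^2=s(t)\,\bar s(\tau),
\]
where the bar conjugates the coefficients. If $s\neq0$, fixing $\tau$ with
$\bar s(\tau)\ne0$ shows that $s=r^2$ for a polynomial $r$ of degree at
most $2$. If $s=0$, take $r=0$. In either case
$\phi(t,\tau)^2=(r(t)\bar r(\tau))^2$, and so
$\phi(t,\tau)=\sigma\,r(t)\bar r(\tau)$ for a fixed sign $\sigma$. If
$\sigma=-1$, we replace $r$ by $ir$, which does not change
$r(t)\bar r(\tau)$. Finally, $r(t)=\ell(z(t))$ for a complex linear form
$\ell$. Thus
\[
 H=\sigma|\ell|^2\quad\text{and}\quad S=\sigma\ell^2
 \qquad\text{on the curve }z(t).
\]

\textbf{Step 3.} We extend these identities to $\C^3$. The nine functions
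$z_j(t)\overline{z_k(t)}$ are linearly independent, so $H=\sigma|\ell|^2$
everywhere. Restriction to the curve maps the $6$-dimensional space of
complex quadratic forms onto the $5$-dimensional space of polynomials of
degree at most $4$, so its kernel is spanned by $z\cdot z$. Hence
$S=\sigma\ell^2+(C_1-iC_2)\,z\cdot z$ for some $C_1,C_2\in\R$. Define
$a\in W$ by $\ip au=\sqrt2\,\Re\ell(z)$. Since
$\Re(\ell^2)+|\ell|^2=2(\Re\ell)^2$, equation \eqref{eq:zz} gives
\[
 q(u)=C_1\ip u{\hodge u}+\sigma\ip au^2+C_2\ip uu .
\]
This is the quadratic form of the medium \eqref{eq:model}.
\end{proof}

\section{Decomposable media}

Equation \eqref{eq:riccati} below is a case of the decomposability
condition of \cite{LBF}. There the square is completed with the help of an
auxiliary bivector, which has to solve a non-linear equation. Dahl
\cite{Dahl} observed, after his classification, that for media with a
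double light cone one of the two given bivectors will serve. We now see
this directly.

\begin{proposition}\label{prop:square}
Suppose $K\colon W\to W$ is self-adjoint, has no simple eigenvector, and
satisfies
\begin{equation}\label{eq:riccati}
 K^2=-\lambda\Id+a\otimes b+b\otimes a
\end{equation}
for some $\lambda>0$ and non-zero $a,b\in W$. Then
$K=\pm\sqrt\lambda\,\hodge+c\,a\otimes a$ for a Lorentz metric $g$ and a
real number $c\neq0$.
\end{proposition}

\begin{proof}
The map $R=a\otimes b+b\otimes a=K^2+\lambda\Id$ commutes with $K$, so its
kernel and image are $K$-invariant. On the kernel $K^2=-\lambda\Id$, so
the kernel has even dimension. Thus $R$ does not have rank one. It follows
that $a$ and $b$ are linearly independent and span the image of $R$. Write
\[
 Ka=xa+yb,\qquad Kb=y'a+x'b .
\]
The map $KR=(Ka)\otimes b+(Kb)\otimes a$ is a polynomial in $K$ and hence
self-adjoint, which forces $x'=x$. Comparing the coefficients of $b$ in
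$K^2a+\lambda a=\ip ab\,a+\ip aa\,b$ then gives
\[
 2xy=\ip aa .
\]
If $y=0$, then $a$ is a simple eigenvector of $K$. So $y\ne0$, and we may
define the self-adjoint map $J=K-y^{-1}a\otimes a$. It satisfies
\begin{align*}
 J^2&=K^2-y^{-1}\big((Ka)\otimes a+a\otimes(Ka)\big)
       +y^{-2}\ip aa\,a\otimes a\\
    &=K^2-R+y^{-2}\big(\ip aa-2xy\big)\,a\otimes a=-\lambda\Id .
\end{align*}
The claim follows from Lemma \ref{lem:closure} applied to
$J/\sqrt\lambda$.
\end{proof}

\section{Characterisation and representation of a double light cone}

The following is \cite[Theorem 5.1]{Dahl}, without the assumption that
$\kappa$ is invertible.

\begin{theorem}\label{thm:main}
Let $\kappa$ be a medium tensor on a $4$-manifold $N$ that is skewon-free
at $p\in N$. The following are equivalent.
\begin{enumerate}
\item The Fresnel surface of $\kappa$ is a double light cone at $p$.
\item Both of the following hold.
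 \begin{enumerate}
 \item[(a)] $F_p(\kappa)$ contains no two-dimensional vector subspace.
 \item[(b)] There are bivector fields $A,B$, a scalar density $\rho$ of
 weight $1$, a twisted function $\mu$ and a function $\lambda$ such that,
 at $p$, we have $A,B,\rho\ne0$, $\lambda>0$ and
 \[
  (\kappa+\mu\Id)^2=-\lambda\Id
  +\rho\,(\overline A\otimes B+\overline B\otimes A).
 \]
 \end{enumerate}
\item There are a Lorentz metric $g$ and a non-zero twisted scalar density
$\rho$ of weight $1$, both defined near $p$, a bivector field $A$ with
$A|_p\ne0$, and real constants $C_1\ne0$ and $C_2$ such that, at $p$,
\begin{align}
 \kappa&=C_1\hodge+\rho\,\overline A\otimes A+C_2\Id,\notag\\
 \det\kappa&\ne(C_1^2+C_2^2)^2
 \big(C_2+\tfrac12\trace(\rho\,\overline A\otimes A)\big)^2 .
 \label{eq:ineq}
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
Only values at $p$ enter the conditions. Any such value extends to a field
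with constant components in the chart, and we may multiply by a cut-off
function when a global field is required. By \eqref{eq:dictionary}, we can
absorb $2\rho$ into $b$ in (ii), and $\sqrt{2|\rho|}$ into $a$ in (iii).
Condition (ii)(b) then says that $K=\kappa+\mu\Id$ satisfies
\eqref{eq:riccati} for some $\mu\in\R$, $\lambda>0$ and $a,b\ne0$. By
Proposition \ref{prop:model}(iii), inequality \eqref{eq:ineq} says that
$\Delta\ne0$. So condition (iii) says that $\kappa$ has the form
\eqref{eq:model} with $a\ne0$ and $C_1\Delta\neq0$.

\textbf{(iii) $\Rightarrow$ (i).} This is Proposition
\ref{prop:model}(ii).

\textbf{(i) $\Rightarrow$ (iii).} Label the two cones so that
$N_p(g_-)\not\subset N_p(g_+)$. By Lemma \ref{lem:plane}, $F_p(\kappa)$
contains no plane and $\kappa$ has no simple eigenvector. Theorem
\ref{thm:onecone} shows that $\kappa$ has the form \eqref{eq:model} with
$g=g_+$. Proposition \ref{prop:model}(i) gives $C_1\Delta\ne0$. Since
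$F_p(\kappa)\neq N_p(g_+)$, Proposition \ref{prop:model}(ii) gives
$a\ne0$.

\textbf{(iii) $\Rightarrow$ (ii).} Part (a) follows from (i) and Lemma
\ref{lem:plane}(i). For part (b), squaring
$\kappa-C_2\Id=C_1\hodge+\sigma\,a\otimes a$ gives \eqref{eq:riccati} with
\begin{equation}\label{eq:parameters}
 \mu=-C_2,\qquad\lambda=C_1^2,\qquad
 b=\sigma C_1\hodge a+\tfrac12\ip aa\,a .
\end{equation}
Here $b\ne0$, because $C_1\neq0$, $a\ne0$ and $\hodge$ has no real
eigenvalue.

\textbf{(ii) $\Rightarrow$ (iii).} By (a) and Lemma \ref{lem:plane}(ii),
$K=\kappa+\mu\Id$ has no simple eigenvector. Proposition
\ref{prop:square} shows that, after rescaling $a$, $\kappa$ has the form
\eqref{eq:model} with $a\ne0$. By (a) and Proposition \ref{prop:model}(i),
we have $C_1\Delta\ne0$.
\end{proof}

We close with three remarks. First, the proof relates the parameters in
conditions (ii) and (iii) explicitly. Equation \eqref{eq:parameters}, a
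skewon-free case of a relation in \cite{LBF}, goes from (iii) to (ii). In
the other direction, Proposition \ref{prop:square} shows that the bivector
in (iii) can be taken to be either of the bivectors in (ii).

Second, inequality \eqref{eq:ineq} and condition (ii)(a) have the same
role. For a medium of the form \eqref{eq:model} with $C_1\ne0$, each of
them says that the second factor $h$ of the Fresnel polynomial is
non-degenerate.

Third, the theorem of Favaro and Bergamin \cite{FB} follows in the same
way. Suppose $\kappa$ is skewon-free and $F_p(\kappa)=N_p(g)$. By Lemma
\ref{lem:plane} and Theorem \ref{thm:onecone}, $\kappa$ has the form
\eqref{eq:model}. By Proposition \ref{prop:model}, $h$ is Lorentzian and
$N_p(h)\subset N_p(g)$. In a basis adapted to $h$, the form $g$ therefore
vanishes on $e^0\pm\bn$ for all unit vectors $\bn$, which makes $g$
proportional to $h$. Hence $a=0$, and $\kappa=C_1\hodge+C_2\Id$ at $p$.

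\begin{thebibliography}{99}

\bibitem{BFIH}
P.~Baekler, A.~Favaro, Y.~Itin and F.~W.~Hehl,
\emph{The Kummer tensor density in electrodynamics and in gravity},
Ann. Physics \textbf{349} (2014), 297--324. arXiv:1403.3467.

\bibitem{DahlList}
M.~F.~Dahl,
\emph{Non-dissipative electromagnetic medium with a double light cone},
arXiv:1108.4207 (2011).

\bibitem{Dahl}
M.~F.~Dahl,
\emph{Characterisation and representation of non-dissipative
electromagnetic medium with a double light cone}, arXiv:1203.6336 (2012).
Published with a revised title in J. Math. Phys. \textbf{54} (2013),
011501. Statement numbers refer to the arXiv version.

\bibitem{FB}
A.~Favaro and L.~Bergamin,
\emph{The non-birefringent limit of all linear, skewonless media and its
unique light-cone structure},
Ann. Phys. (Berlin) \textbf{523} (2011), 383--401. arXiv:1008.2343.

\bibitem{HO}
F.~W.~Hehl and Y.~N.~Obukhov,
\emph{Foundations of Classical Electrodynamics: Charge, Flux, and Metric},
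Birkh\"auser, 2003.

\bibitem{Jessop}
C.~M.~Jessop, \emph{A Treatise on the Line Complex},
Cambridge University Press, 1903.

\bibitem{LBF}
I.~V.~Lindell, L.~Bergamin and A.~Favaro,
\emph{Decomposable medium conditions in four-dimensional representation},
IEEE Trans. Antennas Propag. \textbf{60} (2012), 367--376.
arXiv:1101.5247.

\bibitem{LW}
I.~V.~Lindell and K.~H.~Wall\'en,
\emph{Generalized Q-media and field decomposition in differential-form
approach}, J. Electromagn. Waves Appl. \textbf{18} (2004), 1045--1056.

\bibitem{OFR}
Y.~N.~Obukhov, T.~Fukui and G.~F.~Rubilar,
\emph{Wave propagation in linear electrodynamics},
Phys. Rev. D \textbf{62} (2000), 044050.

\bibitem{OH}
Y.~N.~Obukhov and F.~W.~Hehl,
\emph{Spacetime metric from linear electrodynamics},
Phys. Lett. B \textbf{458} (1999), 466--470.

\bibitem{PR}
R.~Penrose and W.~Rindler, \emph{Spinors and Space-Time}, Vol.~1,
Cambridge University Press, 1984.

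\bibitem{Sch}
M.~Sch\"onberg, \emph{Electromagnetism and gravitation},
Rev. Bras. F\'is. \textbf{1} (1971), 91--122.

\bibitem{SWW}
F.~P.~Schuller, C.~Witte and M.~N.~R.~Wohlfarth,
\emph{Causal structure and algebraic classification of non-dissipative
linear optical media}, Ann. Physics \textbf{325} (2010), 1853--1883.

\bibitem{Shore}
G.~M.~Shore, \emph{Causality and superluminal light},
arXiv:gr-qc/0302116 (2003).

\end{thebibliography}

\end{document}
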